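\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\def\proof{\par\smallskip\noindent{\bf Proof.} }
\def\QED{\hfill{\bf Q.E.D.}\par\medskip}

\title{\bf On the Linear Convergence of the Inexact Proximal Point Method for Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inexact proximal point method for optimal transport (IPOT) replaces each entropic proximal step by a fixed number of warm-started Sinkhorn sweeps. With one sweep it is the Bregman Douglas--Rachford splitting method. Its linear convergence was observed in 2018, but the original analysis assumes that the inner errors decay geometrically, and the method is now known to fail in general. We prove that, from its standard starting point, IPOT converges linearly on \emph{every} discrete transport problem and for \emph{every} fixed number of sweeps, once the stepsize is below an explicit threshold. The threshold is inverse polynomial in the problem size and in the reciprocal of the smallest column mass, and it depends on the cost matrix only through its largest entry. No uniqueness or nondegeneracy of the solution is assumed. The result extends to linear programs over a product of simplices, such as the Wasserstein barycenter problem. The proof adapts Hong and Luo's analysis of the multi-block ADMM: it follows the sum of a primal and a dual gap, and controls the inner error by an error bound whose constant is independent of the multiplier.
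\end{abstract}

\noindent{\bf AMS(MOS) Subject Classifications:} 49Q22, 65K05, 90C05.

\section{Introduction}

Consider a linear program over a product of simplices,
\begin{equation}\label{eq:lp}
\begin{array}{ll}
\mbox{minimize} & \ip{c}{x}\\[3pt]
\mbox{subject to} & Ax=b,\quad Bx=q,\quad x\ge0 .
\end{array}
\end{equation}
Here the coordinates of $x\in\R^N$ are divided into $n$ groups, $(Bx)_j$ is the sum of the coordinates in group $j$, and $q\in\R^n$ is a positive probability vector. The matrix $A$ is arbitrary.

The main example is discrete optimal transport. Given positive probability vectors $p\in\R^m$, $q\in\R^n$ and a nonnegative cost matrix $C$, one seeks a plan that solves
\begin{equation}\label{eq:ot}
\begin{array}{ll}
\mbox{minimize} & \sum_{i,j}C_{ij}x_{ij}\\[3pt]
\mbox{subject to} & \sum_jx_{ij}=p_i,\quad \sum_ix_{ij}=q_j,\quad x\ge0 .
\end{array}
\end{equation}
In this case $A$ takes row sums and $B$ takes column sums. A second example is the Wasserstein barycenter problem, where $x$ consists of several plans and $A$ forces them to share their row marginal.

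For a stepsize $\eta>0$, write the dual of \eqref{eq:lp} in the scaled form
\begin{equation}\label{eq:dual}
\mbox{maximize}\ \ \ip{b}{u}+\ip{q}{v}\qquad\mbox{subject to}\ \ A^Tu+B^Tv\le\eta c .
\end{equation}
This problem has two blocks of variables, and $x$ is its multiplier. The exponential method of multipliers \cite{TB} alternates between minimizing
\[
\cL(u,v;x)=\ip{x}{\exp(A^Tu+B^Tv-\eta c)}-\ip{b}{u}-\ip{q}{v}
\]
over $(u,v)$ and updating $x$ multiplicatively. It is equivalent to the entropic proximal point method for \eqref{eq:lp}. (Exponentials, logarithms, quotients and the product $\odot$ act entrywise.) The joint minimization is expensive, whereas for \eqref{eq:ot} a minimization over one block is just a rescaling of rows or of columns. This leads to the following algorithm, proposed for \eqref{eq:ot} by Xie, Wang, Wang and Zha \cite{IPOT}.

\begin{center}
\fbox{\begin{minipage}{5.6in}
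\smallskip
\centerline{\bf Inexact Proximal Point Method (IPOT)}
\smallskip
Fix an integer $L\ge1$, $x^0>0$ and $v^0$. At iteration $r\ge0$, perform the $L$ sweeps
\begin{equation}\label{eq:sweep}
u^{t+1}\in\argmin_u\cL(u,v^t;x^r),\qquad v^{t+1}=\argmin_v\cL(u^{t+1},v;x^r)
\end{equation}
for $t\in T_r:=\{rL,\dots,rL+L-1\}$, and then set
\begin{equation}\label{eq:mult}
x^{r+1}=x^r\odot\exp\big(A^Tu^{(r+1)L}+B^Tv^{(r+1)L}-\eta c\big).
\end{equation}
\end{minipage}}
\end{center}

In \cite{IPOT} the starting plan is the all-ones matrix and the recommended choice is $L=1$. Linear convergence is reported there in experiments. The accompanying theorem, however, assumes that the inner errors decay geometrically, and does not show that a fixed $L$ achieves this. Later inexact entropic proximal methods obtain convergence by running the inner solver until an accuracy test is passed; see for example \cite{CLTY}.

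For $L=1$ the same iteration was derived independently by Ma, Xiao and Zhao \cite{MXZ}, as a Bregman Douglas--Rachford splitting (BDRS) and as an alternating direction form of the exponential method of multipliers. They prove convergence under assumptions one of which fails for optimal transport, and leave that case open. The equivalence of BDRS and IPOT was noted by Chin and Schiffer \cite{CS}, and GPU implementations are developed in \cite{XM}. The recent preprint \cite{When} gives counterexamples to the convergence of BDRS for matrix scaling, which is the zero cost case, and for optimal transport. Hence some restriction on the stepsize or on the starting point is unavoidable. That preprint also reports a result of Ma for matrix scaling under a bound on the cross-ratios of the matrix, and it contains convergence theorems of its own. We have seen it only in part and have not been able to compare those theorems with ours.

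More is known about other single loop methods. Chizat \cite{Chizat} shows that annealed Sinkhorn with a concave schedule solves \eqref{eq:ot} exactly when the inverse temperature tends to infinity with vanishing increments. In IPOT the inverse temperature is $r\eta$, so the increments do not vanish. Hou and Toh \cite{HT} analyze a different Bregman ADMM for \eqref{eq:ot}, and prove that it converges linearly to a strictly complementary solution.

The main contribution of this paper is a linear convergence theorem for the unmodified iteration \eqref{eq:sweep}--\eqref{eq:mult}, for every $A$ and every $L$. For optimal transport from the standard starting point, its only hypothesis is
\begin{equation}\label{eq:otstep}
\eta\,\max_{i,j}C_{ij}\ \le\ \frac{1}{2\cdot10^5\,\Gamma\,(1+\log\Gamma)},\qquad \Gamma:=\frac{L\min\{m,n\}^2}{q_{\min}},
\end{equation}
where $q_{\min}=\min_jq_j$. The bound is conservative, but it can be checked in advance, and it involves neither $p$ nor the conditioning of the linear program. Subject to the reservation above, we know of no earlier guarantee for IPOT that is uniform over all transport problems in this sense, and of none for a general matrix $A$. (Linear convergence means R-linear convergence unless stated otherwise.)

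The method of proof comes from Hong and Luo \cite{HL}, who treat the multi-block ADMM with a quadratic penalty. Their idea has three parts: follow the sum of a primal and a dual gap; bound the error of a Gauss--Seidel sweep by its residual, with a constant independent of the multiplier; and take the multiplier step so small that the descent of the sweep absorbs this error. Two difficulties arise with an exponential penalty. First, $\cL(\cdot,\cdot\,;x)$ loses curvature as entries of $x$ tend to zero, so a uniform error bound for $(u,v)$ is not available. We prove one for the plan instead. Second, the descent inequality holds only while $v^t$ stays near a dual solution, so the accumulated error must be small over an infinite horizon. We obtain this from an entropy estimate.

\section{Technical Preliminaries}

Let $X$ and $X^*$ be the feasible set and the optimal set of \eqref{eq:lp}, and let $E$ be the matrix obtained by stacking $A$ and $B$. Coordinates of $x$ are indexed by $\nu$. We write $\ip{v}{w}_q=\sum_jq_jv_jw_j$, and $\|\cdot\|_q$ for the corresponding norm. The following conditions are in force throughout.

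\medskip\noindent{\bf Assumption A.}
\begin{itemize}
\item[(a)] Each column of $B$ has one entry equal to $1$ and all others equal to $0$. Moreover $q>0$, $\sum_jq_j=1$ and $c\ge0$.
\item[(b)] The set $X$ contains a positive vector.
\item[(c)] The starting point satisfies $x^0>0$ and $Bx^0=q$.
\end{itemize}

Some comments are in order.
\begin{enumerate}
\item By (a), all elements of $X$ are probability vectors. Thus \eqref{eq:lp} and \eqref{eq:dual} have optimal solutions. These need not be unique, and $E$ need not have full rank.
\item For \eqref{eq:ot}, condition (b) holds because $pq^T\in X$. Condition (c) holds after one iteration from any positive start. The all-ones start is treated in Corollary~\ref{co:ot}.
\item We fix numbers $\omega>0$ and $H\ge1$ such that
\begin{equation}\label{eq:omegaH}
\eta\|c\|_\infty\le\omega,\qquad x\le e^Hx^0\quad\mbox{for all }x\in X .
\end{equation}
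\end{enumerate}

Let $D(x,y)=\sum_\nu\big(x_\nu\log(x_\nu/y_\nu)-x_\nu+y_\nu\big)$ be the Kullback--Leibler divergence. For $x\ge0$ and $y,z>0$ it satisfies the three-point identity
\begin{equation}\label{eq:three}
D(x,y)-D(x,z)-D(z,y)=\ip{x-z}{\log(z/y)} ,
\end{equation}
and the log-sum inequality gives $D(z,y)\ge D(Bz,By)$. We also use the following standard fact \cite{Csiszar}. If a set $\{x\ge0\mid Gx=g\}$ contains a positive vector, then $D(\cdot,y)$ has a unique minimizer $z$ on it, $z$ is positive, and $\log(z/y)\in\range G^T$.

In particular the sweeps \eqref{eq:sweep} are well defined. For $t\in T_r$ put
\[
z^t=x^r\odot\exp(A^Tu^{t+1}+B^Tv^t-\eta c),\qquad s^t=Bz^t,\qquad \delta^t=v^{t+1}-v^t .
\]
The optimality conditions of \eqref{eq:sweep} read
\begin{equation}\label{eq:oc}
Az^t=b,\qquad s^t=q\odot e^{-\delta^t}.
\end{equation}
For the last $t\in T_r$ we have $x^{r+1}=z^t\odot\exp(B^T\delta^t)$, so $Bx^r=q$ for all $r$. We measure a sweep by the two residuals
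\[
\eps_t=\|s^t-q\|_1,\qquad R^t=D(z^t,x^r)\ \ge\ D(s^t,q).
\]

The iterates will be compared with the entropic path
\begin{equation}\label{eq:path}
\bar x^r=\argmin_{x\in X}\ r\eta\ip{c}{x}+D(x,x^0),
\end{equation}
which is what exact proximal steps would produce. Both $\log(\bar x^r/x^0)$ and $\log(x^r/x^0)$ lie in $\range E^T-r\eta c$. The same is true of $z^t$, $t\in T_r$, with $r+1$ in place of $r$. Hence
\begin{equation}\label{eq:range}
\log(\bar x^r/x^r)\in\range E^T,\qquad \log(\bar x^{r+1}/z^t)\in\range E^T\quad(t\in T_r).
\end{equation}
Let $x^*$ be the minimizer of $D(\cdot,x^0)$ on $X^*$. Comparing $\bar x^r$ with $x^*$ in \eqref{eq:path} gives $D(\bar x^r,x^0)\le D(x^*,x^0)\le H$ and $r\eta\ip{c}{\bar x^r-x^*}\le H$. So every limit point of the path equals $x^*$, and we recover the known fact \cite{CSM} that $\bar x^r\to x^*$.

Our estimates depend on $A$ and $B$ through one constant of Hoffman type. Say that $d'$ \emph{conforms} to $d$ if each $d'_\nu$ lies between $0$ and $d_\nu$. The next lemma is classical.

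\begin{lemma}\label{lm:tau}
There is $\tau\ge1$, depending only on $A$ and $B$, such that every $d$ with $Ad=0$ admits a vector $d'$ conforming to $d$ with
\[
Ad'=0,\qquad Bd'=Bd,\qquad \|d'\|_1\le\tau\|Bd\|_1 .
\]
For the transport problem \eqref{eq:ot} one can take $\tau=\min\{m,n\}$.
\end{lemma}
\proof
The nonzero vectors of minimal support in a subspace are called elementary. Up to scaling they are finite in number, and each vector of the subspace is a sum of elementary vectors that conform to it \cite{Rock}. Apply this to $(d,Bd)$ in the subspace $\{(h,w)\mid Ah=0,\ Bh=w\}$. Let $d'$ be the sum of the parts $h$ of those summands that have $w\ne0$. Since the summands agree in sign, their $\ell_1$ norms add. So any $\tau\ge1$ will do that bounds $\|h\|_1/\|w\|_1$ over the elementary vectors with $w\neq0$.

For \eqref{eq:ot}, view $d$ as a flow on the complete bipartite graph that is balanced at the row nodes. Decompose it into conforming simple cycles and simple paths between column nodes, and let $d'$ be the sum of the paths. The paths carry a total flow of $\|Bd\|_1/2$, and each has at most $2\min\{m,n\}$ arcs.
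\QED

Let $z\ge0$ satisfy $Az=b$. Applying Lemma~\ref{lm:tau} to $d=x^*-z$ and setting $z'=z+d'$, we get
\begin{equation}\label{eq:repair}
z'\in X,\qquad \|z'-z\|_1\le\tau\|Bz-q\|_1,\qquad z'_\nu\le z_\nu\ \mbox{ whenever }x^*_\nu=0 .
\end{equation}
A first consequence is that \eqref{eq:dual} has a small solution.

\begin{lemma}\label{lm:dualsol}
Problem \eqref{eq:dual} has an optimal solution $(u^*,v^*)$ with $\|v^*\|_\infty\le\tau\omega$.
\end{lemma}
\proof
By \eqref{eq:repair}, the minimum of $\eta\ip{c}{z}+\tau\omega\|Bz-q\|_1$ over $\{z\ge0\mid Az=b\}$ equals $\eta\ip{c}{x^*}$. The dual of this linear program is \eqref{eq:dual} with the added constraint $\|v\|_\infty\le\tau\omega$.
\QED

We fix this solution and denote its reduced cost by $c^*=\eta c-A^Tu^*-B^Tv^*$. Then $c^*\ge0$, $\ip{c^*}{x^*}=0$, and $\ip{c^*}{x}=\eta\ip{c}{x-x^*}$ on $X$.

We now come to the error bound. Its constant does not depend on $x^r$, however small the entries of $x^r$ are. It is a nonlinear counterpart of the uniform boundedness of diagonally scaled projections \cite{Stewart}, and it rests on the same sign argument.

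\begin{lemma}\label{lm:eb}
For all $r\ge0$ and $t\in T_r$ we have $\|z^t-\bar x^{r+1}\|_1\le\tau\eps_t$.
\end{lemma}
\proof
Apply Lemma~\ref{lm:tau} to $d=\bar x^{r+1}-z^t$. Then $E(d-d')=0$, so \eqref{eq:range} gives
\[
\ip{d-d'}{\log(\bar x^{r+1}/z^t)}=0 .
\]
The vector $d-d'$ conforms to $d$, and $\log(\bar x^{r+1}/z^t)$ has the same signs as $d$. So every nonzero entry of $d-d'$ would contribute a positive term to this inner product. Thus $d=d'$, and $\|d\|_1\le\tau\|Bd\|_1=\tau\eps_t$.
\QED

The inexactness of a sweep will enter the analysis only through $\ip{c^*}{\bar x^{r+1}-z^t}$. Lemma~\ref{lm:eb} bounds this by a small multiple of $\eps_t$. The next lemma shows that the multiple can also be made square summable in $r$.

\begin{lemma}\label{lm:cross}
Let $t\in T_r$ and $k=r+1$. Then
\begin{align}
\ip{c^*}{\bar x^{k}-z^t}&\le2\tau\omega\,\eps_t,\label{eq:early}\\
\ip{c^*}{\bar x^{k}-z^t}&\le2\tau\,\frac{H+\log k}{k}\,\eps_t+\frac1{k^2}.\label{eq:late}
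\end{align}
\end{lemma}
\proof
Since $A\bar x^k=Az^t$, the left side equals $\eta\ip{c}{\bar x^k-z^t}-\ip{v^*}{q-s^t}$. Lemmas~\ref{lm:dualsol} and~\ref{lm:eb} now give \eqref{eq:early}.

For \eqref{eq:late}, let $z'$ be the vector that \eqref{eq:repair} associates with $z^t$. Because $c^*\ge0$ vanishes on the support of $x^*$, we have $\ip{c^*}{z'}\le\ip{c^*}{z^t}$. Comparing $\bar x^k$ with $z'$ in \eqref{eq:path} yields
\[
k\ip{c^*}{\bar x^k-z^t}\le k\ip{c^*}{\bar x^k-z'}\le D(z',x^0)-D(\bar x^k,x^0)=\sum_\nu\int_{\bar x^k_\nu}^{z'_\nu}\log\frac{y}{x^0_\nu}\,dy .
\]
Put $h=H+\log k$. On the interval of integration $\log(y/x^0_\nu)\le h$ by \eqref{eq:omegaH}, and therefore
\[
|\log(y/x^0_\nu)|\le h+\max\{0,\log(e^{-h}x^0_\nu/y)\}.
\]
The last term has integral $e^{-h}x^0_\nu$ over $(0,\infty)$, and $\sum_\nu x^0_\nu=1$. So the sum of the integrals is at most $h\|z'-\bar x^k\|_1+e^{-h}$. Finally $e^{-h}\le1/k$, and $\|z'-\bar x^k\|_1\le2\tau\eps_t$ by \eqref{eq:repair} and Lemma~\ref{lm:eb}.
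\QED

\section{Linear Convergence of IPOT}

We define a primal and a dual gap by
\[
\Delta_p^r=D(\bar x^r,x^r),\qquad \Delta_d^r=D(x^*,\bar x^r).
\]
The names follow \cite{HL}, with $(u,v)$ in the role of the primal variable. Indeed, for $r\ge1$ the number $\Delta_p^r$ is the amount by which $(u^{rL},v^{rL})$ fails to minimize $\cL(\cdot,\cdot\,;x^{r-1})$, while $\Delta_d^r$ measures how far the exact multiplier is from its limit. By \eqref{eq:three} and \eqref{eq:range}, their sum is
\[
\Delta^r:=\Delta_p^r+\Delta_d^r=D(x^*,x^r).
\]
We begin with the change in the dual gap. Let $\theta_r=\ip{c^*}{\bar x^r}$.

\begin{lemma}\label{lm:dgap}
For every $r\ge0$ we have $\Delta_d^r-\Delta_d^{r+1}\le\theta_r$ and $0\le\theta_r\le\omega$.
\end{lemma}
\proof
The vector $\xi=\log(\bar x^{r+1}/\bar x^r)+c^*$ lies in $\range E^T$, so $\ip{\cdot}{\xi}$ is constant on $X$. Hence
\[
\Delta_d^r-\Delta_d^{r+1}=\ip{x^*}{\xi}=\ip{\bar x^r}{\xi}=\theta_r-D(\bar x^r,\bar x^{r+1})\le\theta_r .
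\]
The bounds on $\theta_r=\eta\ip{c}{\bar x^r-x^*}$ follow from $0\le\eta c\le\omega$.
\QED

Next we estimate the sum of the gaps. As in the classical analysis of the two-block ADMM \cite{Boyd}, a quadratic term in the second block has to be added to it.

\begin{lemma}\label{lm:descent}
Let $(u^\circ,v^\circ)$ be any optimal solution of \eqref{eq:dual}, with reduced cost $c^\circ$. Let $t\in T_r$ and $w=v^t-v^\circ$. Then
\begin{equation}\label{eq:rough}
\sum_jq_j(1-e^{-\delta^t_j})(\delta^t_j+w_j)\le\Delta^r-\Delta^{r+1}.
\end{equation}
If in addition $\|w\|_\infty\le1/5$ and $\|\delta^t\|_\infty\le1/5$, then
\begin{equation}\label{eq:descent}
\tfrac12\|v^{t+1}-v^\circ\|_q^2-\tfrac12\|v^t-v^\circ\|_q^2+\tfrac12R^t+\ip{c^\circ}{z^t}\le\Delta^r-\Delta^{r+1},
\end{equation}
and
\begin{equation}\label{eq:compare}
\|\delta^t\|_q^2\le\tfrac52R^t,\qquad \eps_t^2\le4R^t,\qquad \|q\odot\delta^t-(q-s^t)\|_1\le2R^t .
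\end{equation}
\end{lemma}
\proof
We drop the index $t$ from $z,s,\delta$, and put $\tilde z=z\odot\exp(B^T\delta)$. We have $\log(z/x^r)=A^T(u^{t+1}-u^\circ)+B^Tw-c^\circ$, $Az=Ax^*$ and $\ip{c^\circ}{x^*}=0$. So \eqref{eq:three} and a direct computation give
\begin{align*}
D(x^*,x^r)-D(x^*,z)&=R^t+\ip{q-s}{w}+\ip{c^\circ}{z},\\
D(x^*,z)-D(x^*,\tilde z)&=D(q,s).
\end{align*}
Each later half-sweep of iteration $r$ is a Kullback--Leibler projection onto an affine set containing $x^*$, and by \eqref{eq:three} it does not increase $D(x^*,\cdot)$. Thus $\Delta^{r+1}\le D(x^*,\tilde z)$, and
\begin{equation}\label{eq:basic}
R^t+D(q,s)+\ip{q-s}{w}+\ip{c^\circ}{z}\le\Delta^r-\Delta^{r+1}.
\end{equation}
Since $R^t+D(q,s)\ge D(s,q)+D(q,s)=\ip{q-s}{\delta}$, this proves \eqref{eq:rough}.

Let $\psi(a)=e^{-a}-1+a$. By \eqref{eq:oc},
\[
q_j-s_j=q_j\big(\delta_j-\psi(\delta_j)\big),\qquad D(q,s)=\sum_jq_j\psi(\delta_j),\qquad D(s,q)=\sum_jq_j\int_0^{\delta_j}ye^{-y}\,dy .
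\]
For $|a|\le1/5$, both $\psi(a)$ and $\int_0^aye^{-y}dy$ lie between $0.4a^2$ and $0.62a^2$, and $(1-e^{-a})^2\le1.5a^2$. Hence $R^t\ge0.4\|\delta\|_q^2$, $\eps_t^2\le1.5\|\delta\|_q^2$ and $\sum_jq_j\psi(\delta_j)\le0.62\|\delta\|_q^2$. This gives \eqref{eq:compare}. Moreover,
\begin{align*}
D(q,s)+\ip{q-s}{w}-\tfrac12\|w+\delta\|_q^2+\tfrac12\|w\|_q^2
&=\sum_jq_j\big[(1-w_j)\psi(\delta_j)-\tfrac12\delta_j^2\big]\\
&\ge-0.18\|\delta\|_q^2\ \ge\ -\tfrac12R^t .
\end{align*}
Combining this with \eqref{eq:basic} proves \eqref{eq:descent}.
\QED

Lemma~\ref{lm:descent} does not by itself keep $v^t$ in the region where \eqref{eq:descent} holds. The initial dual gap $\Delta_d^0$ does not shrink with the stepsize, and \eqref{eq:descent} would allow all of it to pass into the quadratic term. This is where the error bound is needed. It shows that the decrease of the dual gap is matched by the term $\ip{c^*}{z^t}$, up to an error that is mostly absorbed by $R^t$. We impose the stepsize condition
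\begin{equation}\label{eq:step}
\omega\le1,\qquad L\Delta_p^0+\|v^0\|_q^2+53\,L\tau^2\omega\Big(H+\log\frac1\omega\Big)\le\frac{q_{\min}}{200}.
\end{equation}
If $x^0\in X$ and $v^0=0$, the first two terms vanish, and \eqref{eq:step} holds for all small $\omega$.

\begin{lemma}\label{lm:stable}
If \eqref{eq:step} holds, then $\|v^t-v^*\|_\infty\le1/10$ and $\|\delta^t\|_\infty\le1/5$ for all $t\ge0$.
\end{lemma}
\proof
Set
\[
\kappa=\frac{q_{\min}}{200},\qquad\Lambda=H+\log\frac1\omega,\qquad K^t=\tfrac12\|v^t-v^*\|_q^2,\qquad W^r=L\Delta_p^r+K^{rL}.
\]
Condition \eqref{eq:step} forces $\tau\omega\le10^{-4}$ and hence $\Lambda\ge10$. By Lemma~\ref{lm:dgap},
\begin{equation}\label{eq:drop}
\Delta^r-\Delta^{r+1}\le\Delta_p^r-\Delta_p^{r+1}+\theta_r\le\Delta_p^r+\omega .
\end{equation}

We first consider a single sweep $t\in T_r$, and claim that both asserted bounds hold if
\begin{equation}\label{eq:small}
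K^t+\Delta_p^r+\omega\le\kappa .
\end{equation}
Let $w=v^t-v^*$. From $K^t\le\kappa$ we get $|w_j|\le1/10$. The product $(1-e^{-a})(a+w_j)$ is negative only for $a$ between $0$ and $-w_j$, and there it is at least $-e^{|w_j|}w_j^2/4\ge-w_j^2/2$. Keep the $j$th term of \eqref{eq:rough} and bound the others in this way. With \eqref{eq:drop} we obtain
\[
q_j(1-e^{-\delta_j^t})(\delta^t_j+w_j)\le K^t+\Delta_p^r+\omega\le q_j/200 .
\]
If $|\delta_j^t|\ge1/5$, the left side would be at least $q_j(1-e^{-1/5})/10>q_j/200$. This proves the claim.

Next we consider a whole iteration $r$, and suppose that
\begin{equation}\label{eq:ind}
W^r+L\omega\le\kappa .
\end{equation}
Whenever \eqref{eq:small} holds, \eqref{eq:descent} and \eqref{eq:drop} give $K^{t+1}\le K^t+\Delta_p^r+\omega$. By induction on $l=0,\dots,L-1$,
\[
K^{rL+l}+\Delta_p^r+\omega\le K^{rL}+(l+1)(\Delta_p^r+\omega)\le\kappa ,
\]
so \eqref{eq:small} holds for all $t\in T_r$. Now sum \eqref{eq:descent} over $T_r$, with $(u^\circ,v^\circ)=(u^*,v^*)$. Using \eqref{eq:drop} and $R^t\ge\eps_t^2/4$, we find
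\begin{equation}\label{eq:W}
W^{r+1}+L\theta_{r+1}\le W^r+L\theta_r+\sum_{t\in T_r}\Big[\ip{c^*}{\bar x^{r+1}-z^t}-\tfrac18\eps_t^2\Big].
\end{equation}
Let $k_0=\lceil\Lambda/\omega\rceil$. Since $a\eps-\eps^2/8\le2a^2$, Lemma~\ref{lm:cross} shows that each bracket in \eqref{eq:W} is at most $\zeta_{r+1}$, where
\[
\zeta_k=8\tau^2\omega^2\quad(k\le k_0),\qquad \zeta_k=9\tau^2\,\frac{(H+\log k)^2}{k^2}\quad(k>k_0).
\]
We have $k_0\le2\Lambda/\omega$, and so $H+\log k_0+2\le\Lambda+\log(2\Lambda)+2\le2\Lambda$. Comparing the tail of the series with an integral gives
\[
\sum_{k\ge1}\zeta_k\le16\tau^2\omega\Lambda+9\tau^2\,\frac{(H+\log k_0+2)^2}{k_0}\le52\tau^2\omega\Lambda .
\]

It remains to prove \eqref{eq:ind} for every $r\ge0$. Suppose it holds for all smaller indices, and sum \eqref{eq:W} over those indices. By Lemma~\ref{lm:dualsol}, $W^0\le L\Delta_p^0+\|v^0\|_q^2+\tau^2\omega^2$. Therefore
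\[
W^r+L\omega\le W^0+2L\omega+52L\tau^2\omega\Lambda\le L\Delta_p^0+\|v^0\|_q^2+53L\tau^2\omega\Lambda\le\kappa .
\]
This closes the induction.
\QED

Call an optimal solution $(u^\circ,v^\circ)$ of \eqref{eq:dual} \emph{admissible} if $\|v^\circ-v^*\|_\infty\le1/10$. By Lemma~\ref{lm:stable}, inequality \eqref{eq:descent} holds for such a solution at every sweep. So the potential
\[
V_\circ^r=L(\Delta_p^r+\Delta_d^r)+\tfrac12\|v^{rL}-v^\circ\|_q^2
\]
satisfies
\begin{equation}\label{eq:V}
\sum_{t\in T_r}\Big(\tfrac12R^t+\ip{c^\circ}{z^t}\Big)\le V_\circ^r-V_\circ^{r+1},\qquad r\ge0 .
\end{equation}
A linear rate requires a cost-to-go estimate, that is, a bound on the potential in terms of its decrease. On a degenerate problem this needs the right choice of dual solution. The next lemma, proved in the appendix, shows that the limit of the iterates is such a choice. Let $S$ be the support of $x^*$.

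\begin{lemma}\label{lm:ctg}
Suppose \eqref{eq:step} holds. Then $v^t$ converges to some $v^\infty$. There is $u^\infty$ such that $(u^\infty,v^\infty)$ is an admissible optimal solution of \eqref{eq:dual} whose reduced cost is positive outside $S$. Moreover, for some $\gamma>0$ and all large $r$, its potential satisfies
\[
V_\infty^{r+1}\le\gamma\,(V_\infty^r-V_\infty^{r+1}).
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Suppose that Assumption A and the stepsize condition \eqref{eq:step} hold. Then $x^r$ converges linearly to the optimal solution $x^*$ of \eqref{eq:lp}, and $v^t$ converges linearly to the second block of a strictly complementary optimal solution of \eqref{eq:dual}. In addition, for every $r\ge1$ the average $\hat z^r=\frac1{rL}\sum_{t<rL}z^t$ satisfies
\begin{equation}\label{eq:ergodic}
A\hat z^r=b,\qquad\|B\hat z^r-q\|_1\le\frac{5H}{r},\qquad|\ip{c}{\hat z^r-x^*}|\le\frac{2H}{\eta r}.
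\end{equation}
\end{theorem}
\proof
Lemma~\ref{lm:ctg} gives $V_\infty^{r+1}\le\frac{\gamma}{1+\gamma}V_\infty^r$ for large $r$. By Pinsker's inequality, $\|x^r-x^*\|_1^2\le2\Delta^r\le2V_\infty^r$. Also $\|v^{rL}-v^\infty\|_q^2\le2V^r_\infty$, and $\|\delta^t\|_q^2\le5V_\infty^r$ for $t\in T_r$ by \eqref{eq:compare} and \eqref{eq:V}. This proves the linear convergence of both sequences.

For \eqref{eq:ergodic}, sum \eqref{eq:V} for the solution $(u^*,v^*)$. Since $\Delta^0\le H$, and $K^0\le1/200$ by \eqref{eq:ind},
\[
\sum_{t\ge0}\Big(\tfrac12R^t+\ip{c^*}{z^t}\Big)\le LH+\tfrac1{200}.
\]
By the last inequality of \eqref{eq:compare},
\[
rL\,\|B\hat z^r-q\|_1\le\|v^{rL}-v^0\|_\infty+2\sum_tR^t\le\tfrac15+4LH+\tfrac1{50}\le5LH .
\]
Finally, $\eta\ip{c}{\hat z^r-x^*}=\ip{c^*}{\hat z^r}+\ip{v^*}{B\hat z^r-q}$. The absolute value of the right side is at most $(H+\frac1{200}+5\tau\omega H)/r\le2H/r$.
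\QED

The linear rate depends on the instance, but the stepsize condition and the bounds \eqref{eq:ergodic} are uniform over all costs of a given size. For optimal transport, the condition on the starting point is met automatically after two iterations.

\begin{corollary}\label{co:ot}
Apply IPOT to \eqref{eq:ot} with any $L\ge1$, any $v^0$, and any positive matrix $x^0$ of rank one, such as the all-ones matrix. If $\eta$ satisfies \eqref{eq:otstep}, then $x^r$ converges linearly to the optimal plan of maximum entropy, and $(u^t,v^t)/\eta$ converges linearly to a strictly complementary pair of Kantorovich potentials.
\end{corollary}
\proof
Let $\omega$ be the right side of the inequality in \eqref{eq:otstep}, let $\tau=\min\{m,n\}$, and write $\osc=\max-\min$. Since $x^0$ has rank one,
\[
x^r_{ij}=p_iq_j\exp(F^r_i+G^r_j-r\eta C_{ij}),\qquad F^r=F^{r-1}+u^{rL},\quad G^r=G^{r-1}+v^{rL}.
\]
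For $r\ge1$, the matrix $x^r$ has column sums $q$ and $z^{rL-1}$ has row sums $p$. That is,
\[
e^{-G^r_j}=\sum_ip_ie^{F^r_i-r\eta C_{ij}},\qquad e^{-F^r_i}=\sum_jq_je^{G^r_j-\delta^{rL-1}_j-r\eta C_{ij}} .
\]
Hence $\osc F^r\le r\omega$ and $\osc G^r\le r\omega$. It follows that $\osc v^{2L}\le3\omega$ and $\osc\log(x^2/pq^T)\le6\omega$. As $x^2$ and $pq^T$ have the same total mass, $\|\log(x^2/pq^T)\|_\infty\le6\omega$.

Adding a constant to $v^{2L}$ shifts the later $v^t$ and $u^t$ by opposite constants and changes no plan. So we may assume $\|v^{2L}\|_\infty\le3\omega$. Regard $(x^2,v^{2L})$ as a new starting point. It satisfies Assumption~A, and its primal gap is at most $D(pq^T,x^2)\le6\omega$. Since $x_{ij}\le p_i$ on $X$, we can take $H=1+\log(1/q_{\min})$. With $\ell=1+\log\Gamma$,
\[
10\le\Lambda:=H+\log(1/\omega)\le1+\log(2\cdot10^5)+3(\ell-1)\le14\ell .
\]
The left side of the main inequality in \eqref{eq:step} is therefore at most
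\[
6L\omega+9\omega^2+53L\tau^2\omega\Lambda\le55L\tau^2\omega\Lambda\le\frac{55\cdot14}{2\cdot10^5}\,q_{\min}\le\frac{q_{\min}}{200},
\]
and Theorem~\ref{thm:main} applies. On $X^*$ the function $D(\cdot,x^2)$ equals the negative entropy plus a constant, which identifies the limit. Finally, each row $i$ contains an entry $(i,j)\in S$, and $u_i^{t+1}=\eta C_{ij}-v_j^t+\log(z^t_{ij}/x^r_{ij})$ for $t\in T_r$. So $u^t$ converges linearly to $u^\infty$.
\QED

Two examples illustrate these results. For the $n\times n$ assignment problem and $L=1$ we have $\Gamma=n^3$. So a single stepsize of order $1/(n^3\log n)$ works for all cost matrices with entries in $[0,1]$, including those with ties or arbitrarily close near-ties.

Next, consider the barycenter on $m$ given points of positive probability vectors $q^1,\dots,q^J$, with positive weights $\lambda_k$ summing to one. In the variables $x_{kij}=\lambda_kP^k_{ij}$, where $P^k$ is the $k$th plan, the problem is
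\[
\min_{x\ge0}\ \sum_{k,i,j}C^k_{ij}x_{kij}\quad\mbox{s.t.}\quad\frac1{\lambda_k}\sum_jx_{kij}\ \mbox{ is independent of }k,\qquad\sum_ix_{kij}=\lambda_kq^k_j .
\]
This has the form \eqref{eq:lp}, and a sweep \eqref{eq:sweep} is one round of the iterative Bregman projections of \cite{BCCNP}. The point $x^0_{kij}=\lambda_kq_j^k/m$ is positive and feasible. Starting there with $v^0=0$, Theorem~\ref{thm:main} gives linear convergence to an exact barycenter with one round per proximal step, for all small enough $\eta$.

\section{A Variant of IPOT: Clipped Warm Start}

The small stepsize was needed only to keep the iterates in the region where the descent inequality holds. For the transport problem this can be enforced directly, and the stepsize then becomes independent of the dimension and of the marginals. Take $L=1$, $\omega=\eta\max_{i,j}C_{ij}$, $x^0=pq^T$ and $v^0=(\omega/2,\dots,\omega/2)$. Compute $z^r$ from $(x^r,v^r)$ as before, and set
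\begin{equation}\label{eq:clip}
\delta^r=\log(q/s^r),\qquad x^{r+1}=z^r\odot\exp(B^T\delta^r),\qquad v^{r+1}=\mbox{proj}_{[0,\omega]^n}(v^r+\delta^r).
\end{equation}
Only the warm start differs from IPOT.

\begin{proposition}\label{pr:clip}
If $\omega\le1$, then the average $\hat z^r$ of $z^0,\dots,z^{r-1}$ can be rounded in $O(mn)$ operations to a feasible plan whose cost exceeds the optimum by at most
\[
\frac{\log\min\{m,n\}+1/8}{\eta r}.
\]
If $\omega<1$, then also $x^r\to x^*$.
\end{proposition}
\proof
Fix $v\in[0,\omega]^n$ and a column $j$. Write $\delta=\delta_j^r$, $d=v_j^{r+1}-v_j^r$ and $w=v_j^{r+1}-v_j$. By the projection, $d$ lies between $0$ and $\delta$, and $(\delta-d)w\ge0$. Hence $(1-e^{-\delta})w\ge(1-e^{-d})w=dw-w\psi(d)$.

We also have $w\psi(d)\le\omega d^2/2$. For $d\ge0$ this follows from $w\le\omega$ and $0\le\psi(d)\le d^2/2$. For $d<0$ it follows from $w\le\omega-|d|\le\omega e^{-|d|}$ and $0\le\psi(d)\le e^{|d|}d^2/2$. Consequently
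\[
(1-e^{-\delta})(v_j^r+\delta-v_j)\ge\tfrac12(v_j^{r+1}-v_j)^2-\tfrac12(v_j^r-v_j)^2+\sigma_j^r ,
\]
where $\sigma_j^r=\frac{1-\omega}2d^2+(1-e^{-\delta})(\delta-d)$ is a sum of two nonnegative terms. The computation leading to \eqref{eq:basic} gives $\Delta^r-\Delta^{r+1}\ge\ip{q-s^r}{v^r+\delta^r}+\eta\ip{C}{z^r-x^*}$. Summing over the iterations, we get
\begin{equation}\label{eq:clipsum}
r\Big(\eta\ip{C}{\hat z^r-x^*}+\ip{q-B\hat z^r}{v}\Big)+\sum_{k<r}\ip{q}{\sigma^k}\le D(x^*,pq^T)+\frac{\omega^2}8 .
\end{equation}
Here $D(x^*,pq^T)\le\log\min\{m,n\}$, since it is a mutual information.

The maximum of $\ip{q-B\hat z^r}{v}$ over the box is $\frac\omega2\|q-B\hat z^r\|_1$. As in \cite{AWR}, scale down the overfull columns of $\hat z^r$ and restore both marginals by adding a nonnegative matrix of rank one. The added mass is $\frac12\|q-B\hat z^r\|_1$, so the cost rises by at most $\frac{\omega}{2\eta}\|q-B\hat z^r\|_1$. This proves the first assertion.

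For the second, note that an optimal pair of \eqref{eq:dual} satisfies $v_j=\min_i(\eta C_{ij}-u_i)$, so after a shift $v\in[0,\omega]^n$. For this $v$ the bracket in \eqref{eq:clipsum} is the reduced cost of $\hat z^r$, which is nonnegative. Thus $\sigma^r\to0$, and for $\omega<1$ this implies $\delta^r\to0$. The iterates \eqref{eq:clip} still satisfy \eqref{eq:range}, so Lemma~\ref{lm:eb} gives $z^r-\bar x^{r+1}\to0$. Hence $x^r\to x^*$.
\QED

With $\omega=1$, accuracy $\epsilon$ is reached after $\lceil(\log\min\{m,n\}+1/8)\max_{i,j}C_{ij}/\epsilon\rceil$ Sinkhorn sweeps. Up to logarithmic factors this complexity is already known for extragradient-type methods \cite{JST,Li}, and the device of clipping a dual variable appears in \cite{Li}. The proposition shows that a small change to IPOT attains it as well.

\section{Concluding Remarks}

We have shown that a fixed number of warm-started sweeps, even one, makes the entropic proximal point method converge linearly on every transport problem, provided the stepsize is below an explicit threshold. The same holds for linear programs over a product of simplices, from a positive feasible start. No inner stopping test is used, and degenerate problems are included. The argument rests on an error bound for the plan that is uniform in the multiplier, which lets the gap analysis of Hong and Luo work with an exponential penalty.

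The threshold \eqref{eq:otstep} is far below the stepsizes used in practice, and we do not claim that it is sharp. We do not know whether the unmodified method converges from the standard start whenever $\eta\max_{i,j}C_{ij}$ is below an absolute constant, as the clipped method does. The factor $L$ in \eqref{eq:step} may also be an artifact of the proof.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lm:ctg}}

Constants in $O(\cdot)$ may depend on the problem and on the trajectory, but not on $t$ or $r$. A subscript $S$ restricts a vector, or the columns of a matrix, to $S$. Let $\mu^t=\sum_{\nu\notin S}z^t_\nu$.

\medskip\noindent{\bf Convergence of the plans.}
Since $y\log y$ has slope $-\infty$ at zero, $S$ contains the support of every point of $X^*$. By complementary slackness, $X^*$ consists of the feasible points supported in $S$. By the strict complementarity theorem \cite{GT}, some optimal solution $(u^\circ,v^\circ)$ of \eqref{eq:dual} has a reduced cost $c^\circ$ that is positive outside $S$. Replacing it by a convex combination with $(u^*,v^*)$, we may assume that it is admissible. Then \eqref{eq:V} gives
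\begin{equation}\label{eq:summable}
\sum_t(R^t+\mu^t)<\infty .
\end{equation}
By \eqref{eq:compare}, $\eps_t\to0$ and $\delta^t\to0$. Since $\bar x^r\to x^*$, Lemma~\ref{lm:eb} yields $z^t\to x^*$, and hence $x^r\to x^*$. In particular $z_S^t$ and $x_S^r$ stay in a compact set of positive vectors.

The optimality of $x^*$ on $X^*$ gives $\log(x_S^*/x^0_S)\in\range E_S^T$, and $c^*_S=0$ gives $c_S\in\range E_S^T$. So the vector $\xi=\log(z^t_S/x^*_S)$ equals $E_S^Ty$ for some $y=O(\|\xi\|)$. Therefore
\[
\|\xi\|^2=O\big(\ip{\xi}{z_S^t-x_S^*}\big)=O\big(\|\xi\|\,\|E_S(z_S^t-x_S^*)\|\big)=O\big(\|\xi\|(\eps_t+\mu^t)\big).
\]
It follows that, for $t\in T_r$,
\begin{equation}\label{eq:gapbound}
\Delta^{r+1}\le D(x^*,z^t)=O(\|\xi\|^2)+\mu^t=O(R^t+\mu^t).
\end{equation}

\medskip\noindent{\bf Convergence of $v^t$.}
Define the subspace
\[
\cN=\{w\in\R^n\mid(A^Ta+B^Tw)_S=0\mbox{ for some }a\},
\]
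and let $\Pi$ be the projection onto $\cN$ that is orthogonal for $\ip{\cdot}{\cdot}_q$. The linear map sending $w$ to $(B^Tw)_S$ modulo $\range A_S^T$ has kernel $\cN$. Hence, uniformly in $a$ and $w$,
\begin{equation}\label{eq:N}
\|w-\Pi w\|=O\big(\|(A^Ta+B^Tw)_S\|\big).
\end{equation}
For $t\in T_r$ we have $(A^T(u^{t+1}-u^*)+B^T(v^t-v^*))_S=\log(z^t_S/x^r_S)=O(\sqrt{R^t})$. Thus
\begin{equation}\label{eq:perp}
\|(I-\Pi)(v^t-v^*)\|=O(\sqrt{R^t}).
\end{equation}
For a fixed $w\in\cN$ and a corresponding $a$, inequality \eqref{eq:compare} gives
\[
\ip{w}{\delta^t}_q=\ip{w}{q-s^t}+O(R^t)=\ip{A^Ta+B^Tw}{x^*-z^t}+O(R^t)=O(\mu^t+R^t).
\]
Letting $w$ run through a basis of $\cN$, we obtain
\begin{equation}\label{eq:par}
\|\Pi\delta^t\|=O(\mu^t+R^t).
\end{equation}
By \eqref{eq:summable}, \eqref{eq:perp} and \eqref{eq:par}, $v^t$ converges to some $v^\infty\in v^*+\cN$. Lemma~\ref{lm:stable} gives $\|v^\infty-v^*\|_\infty\le1/10$.

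Consider the pairs $(v,\epsilon)$ for which some $u$ makes all entries of $A^Tu+B^Tv-\eta c$ at most $\epsilon$, and those in $S$ at least $-\epsilon$. These pairs form a polyhedron, hence a closed set. The vector $\log(x^r/x^0)$ is bounded above, and it is bounded on $S$. So by \eqref{eq:mult} this set contains pairs $\big(\frac1r\sum_{k=1}^rv^{kL},O(1/r)\big)$, and therefore it contains $(v^\infty,0)$. Thus $(u^\infty,v^\infty)$ is an admissible optimal solution of \eqref{eq:dual} for some $u^\infty$. Let $c^\infty$ be its reduced cost and write $V^r=V^r_\infty$. Note that $V^r\to0$, and that $V^r$ does not depend on the choice of $u^\infty$.

\medskip\noindent{\bf A preliminary cost-to-go estimate.}
Split the complement of $S$ into
\[
S_0=\{\nu\notin S\mid c^\infty_\nu=0\},\qquad S_1=\{\nu\mid c^\infty_\nu>0\}.
\]
Write $\mu^t=\mu_0^t+\mu_1^t$ accordingly, and let $M_r=\sum_{t\ge rL}\mu_0^t$, so that $M_r\to0$. By \eqref{eq:V},
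\begin{equation}\label{eq:tails}
\sum_{t\in T_r}(R^t+\mu_1^t)=O(V^r-V^{r+1}),\qquad\sum_{t\ge rL}(R^t+\mu_1^t)=O(V^r).
\end{equation}
Let $t$ be the last index of $T_r$. From \eqref{eq:perp} and \eqref{eq:compare} we get $\|(I-\Pi)(v^{t+1}-v^\infty)\|^2=O(R^t)$. From \eqref{eq:par} and \eqref{eq:tails} we get $\|\Pi(v^{t+1}-v^\infty)\|=O(M_{r+1}+V^{r+1})$. Together with \eqref{eq:gapbound}, these give
\[
V^{r+1}=O\big(R^t+\mu^t+M_{r+1}^2+(V^{r+1})^2\big).
\]
For large $r$ the last term can be absorbed into the left side. By \eqref{eq:tails}, there is $\gamma>0$ such that for all large $r$,
\begin{equation}\label{eq:prelim}
V^{r+1}\le\gamma\big[(V^r-V^{r+1})+(M_r-M_{r+1})+M_{r+1}^2\big].
\end{equation}
If $S_0$ is empty, then $M_r=0$ and \eqref{eq:prelim} is the required estimate. It remains to show that $u^\infty$ can be chosen so that $S_0$ is empty.

\medskip\noindent{\bf Strict complementarity.}
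Define
\[
\cC=\{\lambda\in\R^N\mid A\lambda=0,\ \lambda_{S_0}\ge0,\ \lambda_{S_1}=0\},\qquad\cC_1=\Big\{\lambda\in\cC\ \Big|\ \sum_{\nu\in S_0}\lambda_\nu=1\Big\}.
\]
If $\cC_1$ is empty, Farkas' lemma gives $a$ with $(A^Ta)_S=0$ and $(A^Ta)_{S_0}>0$. Then $u^\infty-\epsilon a$ is the desired choice for small $\epsilon>0$. So we suppose that $\cC_1$ is nonempty and derive a contradiction.

For $\lambda\in\cC$, let $\pi(\lambda)\in\cN$ be defined by $\ip{\pi(\lambda)}{w}_q=\ip{B\lambda}{w}$ for all $w\in\cN$. By the definition of $\cN$, we have $\pi(\lambda)=0$ if $\lambda_{S_0}=0$. On the other hand $v^\infty-v^\circ\in\cN$, and for $\lambda\in\cC_1$,
\[
\ip{B\lambda}{v^\infty-v^\circ}=\ip{\lambda}{c^\circ-c^\infty}=\sum_{\nu\in S_0}c^\circ_\nu\lambda_\nu>0 .
\]
So the polyhedron $\pi(\cC_1)$ does not contain $0$. Let $\bar w=\pi(\bar\lambda)\ne0$, with $\bar\lambda\in\cC_1$, be its point of least norm $\|\cdot\|_q$. The optimality condition for $\bar w$ and homogeneity give
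\begin{equation}\label{eq:minnorm}
\ip{\bar w}{B\lambda}\ge\|\bar w\|_q^2\sum_{\nu\in S_0}\lambda_\nu\qquad\mbox{for all }\lambda\in\cC .
\end{equation}

Hoffman's bound \cite{Hoffman} states that the distance to a nonempty polyhedron is at most a constant times the violation of its constraints. The vector $z^t-x^*$ satisfies all the constraints of $\cC$ except $\lambda_{S_1}=0$, so it is within $O(\mu_1^t)$ of $\cC$. Hence \eqref{eq:minnorm} yields $\ip{\bar w}{s^t-q}\ge\|\bar w\|_q^2\mu_0^t-O(\mu_1^t)$. Using \eqref{eq:compare} and \eqref{eq:tails}, we obtain
\[
\ip{\bar w}{v^{kL}-v^\infty}_q=-\sum_{t\ge kL}\ip{\bar w}{\delta^t}_q\ge\|\bar w\|_q^2M_k-O(V^k).
\]
Put $Y^r=\sum_{k=1}^r(v^{kL}-v^\infty)$. Summing \eqref{eq:prelim} shows that $\sum_{k=1}^rV^k=O\big(1+\sum_{k=1}^rM_k^2\big)$. So for some constant $\gamma'$,
\[
\ip{\bar w}{Y^r}_q\ge\sum_{k=1}^r\big(\|\bar w\|_q^2M_k-\gamma'M_k^2\big)-\gamma' .
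\]
Since $M_k\to0$, all but finitely many terms of this sum are nonnegative. Thus $\ip{\bar w}{Y^r}_q$ is bounded below.

By \eqref{eq:mult}, we have $\log(x^r/x^0)=A^TU^r+B^TY^r-rc^\infty$ for some $U^r$. The left side is bounded on $S$, so $Y^r-\Pi Y^r$ is bounded by \eqref{eq:N}. Since $A\bar\lambda=0$ and $\ip{\bar\lambda}{c^\infty}=0$,
\[
\ip{\bar\lambda}{\log(x^r/x^0)}=\ip{B\bar\lambda}{Y^r}=\ip{\bar w}{Y^r}_q+O(1).
\]
The right side is bounded below. On the left, the entries in $S$ contribute a bounded amount and those in $S_1$ contribute nothing. The entries in $S_0$ contribute an amount that tends to $-\infty$, because $x^r_{S_0}\to0$ and $\bar\lambda_{S_0}$ is a probability vector. This contradiction proves the lemma.
\QED

\begin{thebibliography}{99}

\bibitem{AWR} J. Altschuler, J. Weed and P. Rigollet, Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration, \emph{Advances in Neural Information Processing Systems} 30, 2017.

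\bibitem{BCCNP} J.-D. Benamou, G. Carlier, M. Cuturi, L. Nenna and G. Peyr\'e, Iterative Bregman projections for regularized transportation problems, \emph{SIAM J. Sci. Comput.} 37 (2015), A1111--A1138.

\bibitem{Boyd} S. Boyd, N. Parikh, E. Chu, B. Peleato and J. Eckstein, Distributed optimization and statistical learning via the alternating direction method of multipliers, \emph{Found. Trends Mach. Learn.} 3 (2011), 1--122.

\bibitem{CS} S. J. K. Chin and M. Schiffer, Annealed Sinkhorn with momentum: certified unregularized optimal transport in linear memory, arXiv:2609.33814, 2026.

\bibitem{Chizat} L. Chizat, Annealed Sinkhorn for optimal transport: convergence, regularization path and debiasing, arXiv:2408.11620, 2024.

\bibitem{CLTY} H. T. M. Chu, L. Liang, K.-C. Toh and L. Yang, An efficient implementable inexact entropic proximal point algorithm for a class of linear programming problems, arXiv:2011.14312, 2020.

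\bibitem{CSM} R. Cominetti and J. San Mart\'{\i}n, Asymptotic analysis of the exponential penalty trajectory in linear programming, \emph{Math. Program.} 67 (1994), 169--187.

\bibitem{Csiszar} I. Csisz\'ar, $I$-divergence geometry of probability distributions and minimization problems, \emph{Ann. Probab.} 3 (1975), 146--158.

\bibitem{GT} A. J. Goldman and A. W. Tucker, Theory of linear programming, in \emph{Linear Inequalities and Related Systems}, Princeton University Press, 1956, 53--97.

\bibitem{Hoffman} A. J. Hoffman, On approximate solutions of systems of linear inequalities, \emph{J. Res. Nat. Bur. Standards} 49 (1952), 263--265.

\bibitem{HL} M. Hong and Z.-Q. Luo, On the linear convergence of the alternating direction method of multipliers, \emph{Math. Program.} 162 (2017), 165--199.

\bibitem{HT} D. Hou and K.-C. Toh, A logarithmic-dual-update Bregman ADMM for optimal transport, arXiv:2610.08087, 2026.

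\bibitem{JST} A. Jambulapati, A. Sidford and K. Tian, A direct $\tilde O(1/\epsilon)$ iteration parallel algorithm for optimal transport, arXiv:1906.00618, 2019.

\bibitem{Li} G. Li et al., Fast computation of optimal transport via entropy-regularized extragradient methods, arXiv:2301.13006, 2023.

\bibitem{MXZ} S. Ma, L. Xiao and R. Zhao, Bregman Douglas--Rachford splitting method, arXiv:2509.08739, 2025.

\bibitem{Rock} R. T. Rockafellar, The elementary vectors of a subspace of $R^N$, in \emph{Combinatorial Mathematics and Its Applications}, University of North Carolina Press, 1969, 104--127.

\bibitem{Stewart} G. W. Stewart, On scaled projections and pseudoinverses, \emph{Linear Algebra Appl.} 112 (1989), 189--193.

\bibitem{TB} P. Tseng and D. P. Bertsekas, On the convergence of the exponential multiplier method for convex programming, \emph{Math. Program.} 60 (1993), 1--19.

\bibitem{When} When does BDRS converge? Counterexamples and convergence theorems for matrix scaling and optimal transport, preprint, arXiv:2612.15340, 2026.

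\bibitem{IPOT} Y. Xie, X. Wang, R. Wang and H. Zha, A fast proximal point method for computing exact Wasserstein distance, arXiv:1802.04307, 2018.

\bibitem{XM} Y. Xu and S. Ma, GPU-accelerated Bregman Douglas--Rachford splitting for discrete optimal transport, arXiv:2610.04715, 2026.

\end{thebibliography}

\end{document}
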